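\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\half}{\tfrac{1}{2}}
\DeclareMathOperator{\Supp}{Supp}

\title{A short proof that the Hyde--Lodha groups are uniformly perfect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hyde, Lodha, Navas and Rivas proved that every element of the finitely generated simple left orderable group $G_{\rho}$ is a product of three commutators. We give a short proof that starts from the definition of $G_\rho$ and assumes only basic facts about Thompson's group $F$. It needs neither their characterisation of the elements of $G_\rho$ nor their special elements. Instead, we observe that one element in general position, together with the standard copy of $F'$ in $G_\rho$, generates a direct sum of copies of $F'$. A separate argument lowers the bound from three to two.
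\end{abstract}

\bigskip

The first finitely generated simple left orderable groups were found by Hyde and Lodha \cite{HL}, in answer to a question of Rhemtulla. They are groups $G_\rho$ of piecewise linear homeomorphisms of the line, one for each \emph{quasi-periodic labelling} $\rho$ of $\half\Z$. (The definitions are recalled in Section \ref{prelim}.) For $f\in G_\rho$, let $cl(f)$ be the least number of commutators of elements of $G_\rho$ whose product is $f$. Our aim is a short proof of the main theorem of Hyde, Lodha, Navas and Rivas \cite{HLNR}.

\begin{thm}\label{main}
If $\rho$ is a quasi-periodic labelling, then $cl(f)\leq 3$ for every $f\in G_\rho$.
\end{thm}

In \cite{HLNR} this is used to show that $G_\rho$ has no nonzero homogeneous quasimorphism, and that all its actions on the line without a global fixed point are globally contracting. The latter answered a question of Navas, which Matte Bon and Triestino \cite{MBT} settled independently with a different family of groups.

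The original proof splits off one commutator and places the remaining factor in a finite direct sum of copies of $F'$, the derived subgroup of Thompson's group $F$. That direct sum is constructed inside $\textup{Homeo}^+(\R)$, and almost all the work lies in proving that it is contained in $G_\rho$. This is done through a characterisation of the elements of $G_\rho$, which rests on an inductive construction of special elements supported at the occurrences of a prescribed word, and on an analysis of decorated atoms. The later versions of this structural result, due to Fournier-Facio and Lodha \cite{FFL} and to Fedorynski and Lodha \cite{FL}, also rely on the characterisation.

We keep the outline of \cite{HLNR}, but we define the subgroup by generators that already lie in $G_\rho$, so that the question of membership never arises. Call $h\in G_\rho$ \emph{tidy} if it fixes at least one integer and is the identity on a neighbourhood of every integer that it fixes. Let $\lambda(F')<G_\rho$ be the standard copy of $F'$, which acts on all the intervals $[n,n+1]$ at once.

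\begin{prop}\label{sum}
Let $\rho$ be quasi-periodic and let $h\in G_\rho$ be tidy. Then $\langle h,\lambda(F')\rangle$ is isomorphic to a direct sum of finitely many copies of $F'$.
\end{prop}

The proof consists of two applications of the simplicity of $F'$. It does not recover the characterisation of \cite{HLNR}, which is of independent interest. Once Theorem \ref{main} is proved, we add a further argument that improves the constant. We have not seen this bound in the literature.

\begin{thm}\label{two}
If $\rho$ is a quasi-periodic labelling, then $cl(f)\leq 2$ for every $f\in G_\rho$.
\end{thm}

\begin{remark}
Removing a commutator near a fixed point and cutting the line into atoms are ideas from \cite{HLNR}. Conjugation by $\lambda(F')$ is combined with the simplicity of $F'$ in \cite[Section 4]{HL}. Pushing supports into a small interval is a standard device, see for instance \cite[Section 4]{MBT}. The last step in the proof of Proposition \ref{sum} is the classical argument for subdirect products of simple groups. Apart from facts (F1) and (F2) below, everything that we use is proved here.
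\end{remark}

\section{Preliminaries}\label{prelim}

Groups act on the right. We write $g^h=h^{-1}gh$ and $[g,h]=g^{-1}h^{-1}gh$. The set of points moved by $g$ is $\Supp(g)$, and its boundary points are the \emph{transition points} of $g$. For intervals, $I<J$ means $\sup I<\inf J$.

A \emph{dyadic interval} is an interval $[x,y]$ with $x<y$ in $\Z[\half]$. A \emph{dyadic map} is a piecewise linear homeomorphism, between dyadic intervals or of $\R$, whose breakpoints form a locally finite subset of $\Z[\half]$ and whose pieces have the form $x\mapsto 2^kx+d$ with $k\in\Z$ and $d\in\Z[\half]$. The dyadic maps $[0,1]\to[0,1]$ form Thompson's group $F$. For a dyadic interval $I$, let $F'_I$ be the group of dyadic maps $I\to I$ that are the identity near both endpoints. We extend such maps by the identity when convenient. We assume the following two facts (see \cite[Section 4]{CFP}).
\begin{enumerate}
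\item[(F1)] The derived subgroup $F'$ equals $F'_{[0,1]}$, and it is a nonabelian simple group.
\item[(F2)] There is a dyadic map between any two dyadic intervals. Hence $F'_I\cong F'$. Hence also, by filling in the gaps, if $J_1<\dots<J_k$ and $K_1<\dots<K_k$ are dyadic intervals in the interior of $I$, then any dyadic maps $J_i\to K_i$ have a common extension in $F'_I$.
\end{enumerate}

The next lemma is well known. We include the displacement argument, as found in \cite[Lemma 2.5]{BIP}; see also \cite{GG}.

\begin{lem}\label{telescope}
Let $I$ be a dyadic interval.
\begin{enumerate}
\item Let $t\in F'_I$ and let $J\subset I$ be a dyadic interval with $J<J\cdot t$. If $g_0,\dots,g_n\in F'_J$ and $g_0g_1\cdots g_n=1$, then $g_0g_1^{t}\cdots g_n^{t^n}$ is a commutator in $F'_I$.
\item Every element of $F'_I$ is a product of two commutators in $F'_I$.
\end{enumerate}
\end{lem}

\begin{proof}
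(1) Put $u_i=g_0\cdots g_i$ and $u=\prod_{i=0}^n u_i^{t^i}$. The intervals $J\cdot t^i$ are pairwise disjoint and $u_n=1$, so
$$[t,u]=(u^t)^{-1}u=u_0\prod_{i=1}^n(u_{i-1}^{-1}u_i)^{t^i}=\prod_{i=0}^n g_i^{t^i}.$$

(2) Given $g_0\in F'_I$, choose $J$ and $t$ as in (1) with $g_0\in F'_J$. As $F'_J$ is perfect, $g_0^{-1}=\prod_{i=1}^n[v_i,w_i]$ with $v_i,w_i\in F'_J$. By (1), the element
$$g_0\prod_{i=1}^n[v_i,w_i]^{t^i}=g_0\Big[\prod_{i=1}^n v_i^{t^i},\prod_{i=1}^n w_i^{t^i}\Big]$$
is a commutator, and (2) follows.
\end{proof}

\begin{defn}
A \emph{labelling} $\rho$ assigns a letter $a^{\pm1}$ to each point of $\Z$ and a letter $b^{\pm1}$ to each point of $\half+\Z$. We read it as a bi-infinite word. It is \emph{quasi-periodic} if every finite subword $w_1\dots w_k$ satisfies the following:
\begin{enumerate}
\item[(Q1)] It occurs in every sufficiently long subword of $\rho$.
\item[(Q2)] Its formal inverse $w_k^{-1}\dots w_1^{-1}$ is also a subword of $\rho$.
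\end{enumerate}
\end{defn}

\begin{defn}
For $p\in\half\Z$ let $C_p=[p-\half,p+\half]$. Let $\theta_p:[0,1]\to C_p$ be the isometry that is increasing if $\rho(p)\in\{a,b\}$ and decreasing otherwise. Define homomorphisms $\lambda,\pi:F\to\textup{Homeo}^+(\R)$ by
$$\lambda(v)\restriction C_p=\theta_p^{-1}v\theta_p\quad (p\in\half+\Z),\qquad
\pi(v)\restriction C_p=\theta_p^{-1}v\theta_p\quad (p\in\Z).$$
Then $G_\rho=\langle\lambda(H),\pi(H)\rangle$, where $H$ is a certain $3$-generated group, fixed in \cite{HL}, with $F'\leq H\leq F$. These inclusions are all that we need to know about $H$.
\end{defn}

All elements of $G_\rho$ are dyadic maps. From now on $\rho$ is quasi-periodic. For a compact interval $I$ with integer endpoints and an integer $r\geq 1$, let $\W(I,r)$ be the word formed by the labels at distance at most $r$ from $I$. It begins with $a^{\pm 1}$, as does its inverse, so every occurrence of either word in $\rho$ starts at an integer. The following lemma and corollary are essentially in \cite[Section 5]{HL}.

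\begin{lem}\label{local}
For each $f\in G_\rho$ there is an $r\geq1$ with the following property. Let $I$ be a compact interval with integer endpoints and let $n\in\Z$. Suppose that either
\begin{enumerate}
\item $\sigma$ is the map $x\mapsto x+n$ and $\W(I\cdot\sigma,r)=\W(I,r)$, or
\item $\sigma$ is the map $x\mapsto n-x$ and $\W(I\cdot\sigma,r)=\W(I,r)^{-1}$.
\end{enumerate}
Then $x\cdot\sigma f=x\cdot f\sigma$ for all $x\in I$.
\end{lem}

\begin{proof}
Write $f=g_1\cdots g_r$ with $g_i\in\lambda(H)\cup\pi(H)$. The map $\sigma$ preserves $\Z$, and the hypothesis says that $\theta_p\sigma=\theta_{p\cdot\sigma}$ for all $p\in\half\Z$ within distance $r$ of $I$. Hence $y\cdot\sigma g_i=y\cdot g_i\sigma$ for all $i$ and all $y$ within distance $r-1$ of $I$. Each $g_i$ moves points by less than $1$, so for $x\in I$ we can apply this to $y=x\cdot g_1\cdots g_{i-1}$, for $i=1,\dots,r$ in turn.
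\end{proof}

\begin{cor}\label{basic}
Let $f\in G_\rho$. For $n\in\Z$ let $f_n:[-1,1]\to\R$ be the map $x\mapsto (x+n)\cdot f-n$.
\begin{enumerate}
\item There are only finitely many distinct maps $f_n$. Each occurs for a set of integers $n$ that meets every sufficiently long interval.
\item The set of transition points of $f$ is finite modulo $\Z$.
\item The element $f$ has a fixed point.
\end{enumerate}
\end{cor}

\begin{proof}
Take $r$ as in Lemma \ref{local}. The word $\W([n-1,n+1],r)$ determines $f_n$. Together with (Q1), this gives (1). Part (2) follows, since each $f_n$ has finitely many affine pieces. Finally, (Q2) and Lemma \ref{local} give a reflection $\sigma$ with $0\cdot\sigma f=0\cdot f\sigma$. The continuous function $x\mapsto x\cdot f-x$ thus takes opposite values at $0$ and at $0\cdot\sigma$, so it has a zero.
\end{proof}

\section{A factorisation of elements of $G_\rho$}

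In this section we make an arbitrary element tidy, at the cost of one commutator.

\begin{lem}\label{factor}
Every $f\in G_\rho$ is conjugate in $G_\rho$ to a product $h\,\pi(c)$, where $h$ is tidy and $c$ is a commutator in $F'$.
\end{lem}

\begin{proof}
Let $p$ be a fixed point of $f$, and let $n$ be the integer with $p\in[n-\half,n+\half)$. Choose a short dyadic interval $J$ just to the right of $p$, so that $J$ and $J\cdot f$ lie in the interior of $C_n$. By (F2), some $v\in F'_{C_n}$ agrees with $f$ on $J$, and some $w\in F'_{C_n}$ maps $\Supp(v)$ to a set disjoint from $J$. Then $[w,v]=(v^w)^{-1}v$ also agrees with $f$ on $J$. Since $\pi(F')$ induces all of $F'_{C_n}$ on $C_n$, there is a commutator $c_0$ in $F'$ such that $h_0=f\pi(c_0)^{-1}$ is the identity on $J$.

The set $T$ of transition points of $h_0$ is finite modulo $\Z$. So we can pick a dyadic rational $x\in J$ such that neither $x$ nor $-x$ lies in $T+\Z$. Take $g\in\pi(F')$ with $n\cdot g=x$. Each integer $m$ is the midpoint of $C_m$, and therefore
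$$m\cdot g=m\pm(x-n)\notin T.$$
Thus $h=gh_0g^{-1}$ fixes $n$ and has no transition point in $\Z$, which means that it is tidy. Finally, $gfg^{-1}=h\,g\pi(c_0)g^{-1}=h\,\pi(c)$, where $c$ is a conjugate of $c_0$ in $F'$.
\end{proof}

\section{Direct sums in $G_\rho$}

Throughout this section $h$ is a tidy element and $\Gamma=\langle h,\lambda(F')\rangle$. By Corollary \ref{basic}(1), the integers fixed by $h$ cut $\R$ into compact intervals of bounded length. We call these the \emph{atoms} of $h$. The generators of $\Gamma$ are the identity near the endpoints of each atom $I$. Restriction to $I$ is therefore a homomorphism $\Gamma\to F'_I$, and we denote its image by $\Gamma_I$.

\begin{lem}\label{onto}
For every atom $I$, we have $\Gamma_I=F'_I$.
\end{lem}

\begin{proof}
Let $m=\inf I$ and $C=[m,m+1]$. No interior point of $I$ is fixed by $\Gamma$, because $h$ moves the integers there and $\lambda(F')$ moves all the other points. The infimum of an orbit is a fixed point, so the orbit of every interior point has infimum $m$. Applying this to an interior point lying to the right of a given support, we find:
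\begin{equation}\label{push}
\text{for each }g\in F'_I\text{ there is a }\gamma\in\Gamma_I\text{ such that }g^\gamma\in F'_C.
\end{equation}

Taking for $g$ a nontrivial element of $\Gamma_I$, we see that $N=\Gamma_I\cap F'_C$ is nontrivial. It is normalised by $\lambda(F')$, which preserves $C$ and induces all of $F'_C$ on it. So $N$ is a normal subgroup of the simple group $F'_C$, and hence $F'_C=N\leq\Gamma_I$. Now \eqref{push} shows that every $g\in F'_I$ lies in $\Gamma_I$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sum}]
Let $r$ be given by Lemma \ref{local} for $h$. If two atoms $I,J$ satisfy $\W(I,r)=\W(J,r)$, then the translation $I\to J$ commutes with $h$ and with $\lambda(F')$. In that case an element of $\Gamma$ that is trivial on $I$ is also trivial on $J$. The atoms have bounded length, so they give only finitely many words. Hence there are atoms $I_1,\dots,I_k$ for which the restriction map
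\begin{equation}\label{iso}
\Gamma\longrightarrow F'_{I_1}\oplus\dots\oplus F'_{I_k}
\end{equation}
is injective. Choose them with $k$ minimal.

By minimality, the image of $\Gamma$ meets each summand $F'_{I_j}$ nontrivially, since otherwise $I_j$ could be omitted. The intersection is normal in $F'_{I_j}$, because $\Gamma$ projects onto $F'_{I_j}$ by Lemma \ref{onto}. By simplicity it is the whole summand. Thus \eqref{iso} is an isomorphism.
\end{proof}

\section{The epilogue}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{factor}, $f$ is conjugate to the product of a tidy element $h$ and a commutator. By Proposition \ref{sum}, $h$ lies in a subgroup of $G_\rho$ isomorphic to $F'\oplus\dots\oplus F'$. Applying Lemma \ref{telescope}(2) in each coordinate gives $cl(h)\leq2$. Hence $cl(f)\leq3$.
\end{proof}

The rest of the article concerns only Theorem \ref{two}. We shall modify the two factors in Lemma \ref{factor} so that each of them is a single commutator.

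\begin{defn}
Fix a nontrivial $s\in F'$. A \emph{copy} of $s^{\pm1}$ in a dyadic interval $J$ is an element $\phi^{-1}s^{\pm1}\phi\in F'_J$, where $\phi:[0,1]\to J$ is a dyadic map. An element $g\in F'_I$ \emph{has a tail} if there are dyadic intervals $J_0<J_1<\dots<J_8$ in the interior of $I$ such that
$$g=g_0s_1\cdots s_8,$$
where $g_0\in F'_{J_0}$ is arbitrary and $s_i$ is a copy of $s^{(-1)^i}$ in $J_i$.
\end{defn}

\begin{lem}\label{tail}
If $g\in F'_I$ has a tail, then $g$ is a commutator in $F'_I$.
\end{lem}

\begin{proof}
Let $v,w\in F'_{J_0}$. Since $s$ moves some dyadic interval off itself, (F2) gives a copy $z$ of $s$ in $J_0$ that moves $\Supp(v)\cup\Supp(w)$ off itself. Then $v^z$ commutes with $v$ and $w$, and we have the classical double commutator identity (compare \cite[Lemma 2.1]{GG})
$$[v,w]=[[z,v],w]=(z^{-1})^v\,z\,(z^{-1})^w\,z^{vw}.$$
By Lemma \ref{telescope}(2) we can therefore write $g_0^{-1}=g_1\cdots g_8$, where $g_i$ is a copy of $s^{(-1)^i}$ in $J_0$.

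For $1\leq i\leq 8$ choose a dyadic map $\phi_i:J_0\to J_i$ with $\phi_i^{-1}g_i\phi_i=s_i$, and let $\phi_0$ be the identity of $J_0$. By (F2), some $t\in F'_I$ extends the eight maps $\phi_{i-1}^{-1}\phi_i:J_{i-1}\to J_i$. Then $t^i$ agrees with $\phi_i$ on $J_0$. So $g=g_0g_1^t\cdots g_8^{t^8}$, and Lemma \ref{telescope}(1) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
By Lemma \ref{factor} we may assume that $f=h\,\pi(c)$, with $h$ tidy and $c\in F'$. If $d\in F'$ is the identity near $\half$, then $\pi(d)$ is the identity near every integer. So $h\pi(d)$ is tidy and has the same atoms as $h$, and we may replace the pair $(h,c)$ by $(h\pi(d),d^{-1}c)$. We do this twice.

First, using an element $d$ supported to the right of both $\frac34$ and $\Supp(c)$, we arrange that $c$ has a tail with $[\frac14,\frac34]\subset J_0$.

By Corollary \ref{basic}(1), there is a dyadic rational $\epsilon\in(0,\frac14)$ such that the new $h$ is the identity on $[n-\epsilon,n]$ for every integer $n$ that it fixes. For the second replacement, take $d_0\in F'_{[\frac12-\epsilon,\frac12]}$ with a tail, and let $d$ be the product of $d_0$ and its conjugate under $x\mapsto 1-x$. Since $d\in F'_{J_0}$, the element $d^{-1}c$ still has a tail. By symmetry, $\pi(d)$ acts on each interval $[n-\epsilon,n]$, $n\in\Z$, as a translate of $d_0$, whatever the label of $n$. The same is true of $h\pi(d)$ when $n$ is the right endpoint of an atom. So the restriction of $h\pi(d)$ to every atom has a tail.

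By Lemma \ref{tail} and the isomorphism \eqref{iso} for the tidy element $h\pi(d)$, this element is a commutator in $G_\rho$. By Lemma \ref{tail} again, so is $\pi(d^{-1}c)$. Their product is $f$.
\end{proof}

\begin{small}
\begin{thebibliography}{9}

\bibitem{BIP} D. Burago, S. Ivanov and L. Polterovich, \emph{Conjugation-invariant norms on groups of geometric origin}, Adv. Stud. Pure Math. 52 (2008), 221--250.

\bibitem{CFP} J. W. Cannon, W. J. Floyd and W. R. Parry, \emph{Introductory notes on Richard Thompson's groups}, Enseign. Math. 42 (1996), 215--256.

\bibitem{FL} P. A. Fedorynski and Y. Lodha, \emph{On some algebraic and analytic properties of the finitely generated simple left orderable groups $G_\rho$}, arXiv:2509.09856.

\bibitem{FFL} F. Fournier-Facio and Y. Lodha, \emph{Finitely generated simple left orderable groups with vanishing second bounded cohomology}, arXiv:2112.04458. Merged into \emph{Second bounded cohomology of groups acting on $1$-manifolds and applications to spectrum problems}, arXiv:2111.07931.

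\bibitem{GG} \'S. R. Gal and J. Gismatullin, \emph{Uniform simplicity of groups with proximal action}, with an appendix by N. Lazarovich, Trans. Amer. Math. Soc. Ser. B 4 (2017), 110--130.

\bibitem{HL} J. Hyde and Y. Lodha, \emph{Finitely generated infinite simple groups of homeomorphisms of the real line}, Invent. Math. 218 (2019), 83--112. arXiv:1807.06478.

\bibitem{HLNR} J. Hyde, Y. Lodha, A. Navas and C. Rivas, \emph{Uniformly perfect finitely generated simple left orderable groups}, Ergodic Theory Dynam. Systems 41 (2021), 534--552. arXiv:1901.03314.

\bibitem{MBT} N. Matte Bon and M. Triestino, \emph{Groups of piecewise linear homeomorphisms of flows}, Compos. Math. 156 (2020), 1595--1622. arXiv:1811.12256.

\end{thebibliography}
\end{small}

\end{document}
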